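\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\ra{\rightarrow}
\def\CC{{\cal C}}
\def\CS{{\cal S}}
\def\bR{\overline{R}}
\def\ga{\mathfrak{a}}
\def\gb{\mathfrak{b}}
\def\gf{\mathfrak{f}}
\def\gn{\mathfrak{n}}
\def\gs{\mathfrak{s}}
\def\udim{{\rm udim}}
\def\pd{{\rm pd}}
\def\Kdim{{\rm Kdim}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\Tor{{\rm Tor}}

\begin{document}

\title{Noetherian local rings of global dimension four are prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Is a noncommutative Noetherian local ring of finite global dimension $d$ a matrix ring over a domain? Ramras (1974) answered this for $d=2$ and Snider (1988) for $d=3$. We give an affirmative answer for $d=4$. The same answer is obtained for every $d$ when the ring has a central regular sequence of length $d-4$, or has Krull dimension at most two.

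$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Conditions for a local ring of finite global dimension to be prime.
\item Depth of bimodules.
\item A rank function for a factor ring.
\end{enumerate}
\end{abstract}

\section{Introduction}

Modules are on the left when no side is named, and $\otimes$, $\Hom$, $\Tor$, $\Ext$ are taken over $R$. The conventions below apply throughout.
\begin{itemize}
\item $R$ is a left and right Noetherian ring with 1, of finite global dimension $d$;
\item $J$ is its Jacobson radical, and $R$ is {\em local}, i.e. $D:=R/J$ is simple Artinian;
\item $\gn$ is the prime radical of $R$ and $\bR:=R/\gn$;
\item $\CC$ consists of the regular elements of $R$, and $\CC'$ of the elements that are regular modulo $\gn$;
\item $Q_P$ is the simple Artinian quotient ring of $R/P$, for a prime ideal $P$;
\item a {\em finite bimodule} is an $R$-bimodule that is finitely generated on each side;
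\item a {\em central regular sequence} is a sequence $x_1,\ldots ,x_m\in J$ of central elements of $R$ with each $x_j$ regular modulo $(x_1,\ldots ,x_{j-1})$.
\end{itemize}

A commutative ring $R$ of this kind is a regular local ring, and hence a domain. The noncommutative problem goes back to Walker \cite{Walker} and Ramras \cite{Ramras}: {\em is $R$ always a matrix ring over a domain?} Walker proved that $\bR$ is one, so the problem is whether $\gn=0$. Ramras settled the case $d\leq 2$ and Snider \cite{Snider} the case $d=3$. To our knowledge, all results in higher dimension require further hypotheses. These include Artin--Rees properties (Brown, Hajarnavis and MacEacharn \cite{BHM}), the Auslander condition (Levasseur \cite{Levasseur}), a polynomial identity (Stafford and Zhang \cite{StaffordZhang}) and full boundedness (Teo \cite{Teo}). For connected graded algebras of dimension four, Artin, Tate and Van den Bergh \cite{ATV} treated the Artin--Schelter regular case.

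Here the case $d=4$ is settled with no further hypothesis (Theorem \ref{main}). The same theorem covers every $d$ when there is a central regular sequence of length $d-4$, or when the Krull dimension is at most two. In particular, every Noetherian connected graded algebra of global dimension four is a domain (Corollary \ref{graded}). The unrestricted problem for $d\geq 5$ is not settled here.

Dimension four differs from the lower dimensions. Noetherian connected graded algebras of global dimension three are Gorenstein (Stephenson and Zhang \cite{StephensonZhang}). In dimension four, Rogalski and Sierra \cite{RS} found examples that are not Gorenstein and for which the Auslander--Buchsbaum formula fails. We show that a part of this formula holds over every $R$, namely the part concerning bimodules and depths up to two (Theorem \ref{depth}).

The method uses Goldie's reduced rank, whose layers also appear in Bavula's criterion for a ring to be a left order in a left Artinian ring \cite{Bavula}. One filters by the powers of the prime radical and removes the torsion from each layer. What remains has finite uniform dimension, and has finite length after localization. For $R$ itself all the torsionfree layers of $\gn$ vanish (Proposition \ref{layers}). We therefore count layers again, over the factor ring of $R$ that acts faithfully on $\gn$. This gives a rank that is positive on $\gn$ if $\gn\neq 0$ (Theorem \ref{rank}), while an Euler characteristic shows that it is zero. We also borrow the acyclicity argument of Peskine and Szpiro \cite{PS}, the transpose of Auslander and Bridger \cite{ABr}, and the description of multiplicity by Koszul homology due to Serre and to Auslander and Buchsbaum \cite{ABu}.

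\section{Conditions for a local ring of finite global dimension to be prime}\label{SMAIN}

This section contains the main result, Theorem \ref{main}, and its corollaries. The proof uses results from Sections \ref{SDEPTH} and \ref{SRANK}, which depend only on the statements preceding Theorem \ref{main}.

Let $A$ be a Noetherian ring with prime radical $\gs$, and let $M$ be a finitely generated $A$-module. Write $\gf_i(M)$ for the factor of $\gs^iM/\gs^{i+1}M$ by its torsion submodule with respect to the regular elements of $A/\gs$. The {\em reduced rank} of $M$ is
\begin{equation}\label{rho}
\rho_A(M):=\sum_{i\geq 0}\udim\, \gf_i(M),
\end{equation}
where $\udim$ is the uniform dimension. The definition for right modules is the same. Three known facts will be needed.

\begin{proposition}\label{known}
{\rm (Chapters 3, 4 and 6, \cite{MR})} Let $A$ be a Noetherian ring.
\begin{enumerate}
\item {\rm (Goldie)} The function $\rho_A$ is additive on short exact sequences of finitely generated modules.
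\item {\rm (Lenagan)} If an $A$-bimodule is finitely generated on both sides and has finite length on one side, then it has finite length on the other.
\item If $c\in A$ is regular, then $\Kdim (A/Ac)<\Kdim (A)$, where $\Kdim$ is the left Krull dimension.
\end{enumerate}
\end{proposition}

The next lemma is standard, and the proposition after it is essentially Walker's \cite{Walker}. Both also hold for right modules. We include the short proofs.

\begin{lemma}\label{pd}
\begin{enumerate}
\item If $M\neq 0$ is finitely generated, then $\pd\, M=\sup\{ i\, |\, \Tor_i(D,M)\neq 0\}$. This does not require $d<\infty$.
\item If $M$ has nonzero socle, then $\Tor_d(D,M)\neq 0$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Choose $n\geq 1$ such that $M^n/JM^n$ is a free $D$-module. Lifting a basis gives an epimorphism $R^s\ra M^n$ whose kernel $N$ satisfies $N/JN\simeq \Tor_1(D,M^n)$. By Nakayama's Lemma, $M$ is projective if $\Tor_1(D,M)=0$. Apply this to the syzygies of $M$.

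2. By statement 1, the right module $D$ has projective dimension $d$. By the right-hand version of statement 1, $\Tor_d(D,D)\neq 0$. There is only one simple module and the functor $\Tor_d(D,-)$ is left exact, so the assertion follows. $\Box$

\begin{proposition}\label{layers}
\begin{enumerate}
\item $R\simeq M_n(R')$, where $R'$ is a Noetherian local ring of global dimension $d$ whose finitely generated projective modules, left and right, are free.
\item Suppose that the finitely generated projective $R$-modules are free. Then $\bR$ is a domain and $\gf_i(R)=0$ for all $i\geq 1$, so that $\rho_R(\gn )=0$. If $F_\bullet$ is a finite free resolution of a module $M$, then
\begin{equation}\label{euler}
\rho_R(M)=\sum_i(-1)^i\,{\rm rank}\, F_i.
\end{equation}
\end{enumerate}
\end{proposition}

{\it Proof}. 1. Let $G\neq 0$ be a finitely generated projective module with $G/JG$ of least length. Every nonzero finitely generated projective module maps onto $G/JG$, hence onto $G$. By induction it is a direct sum of copies of $G$. So $R\simeq G^n$, and we take $R'={\rm End}(G)^{op}$. The assertion about right modules follows by taking duals.

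2. By additivity, $\rho_R(M)=\rho_R(R)\sum_i(-1)^i\,{\rm rank}\, F_i$. A uniform left ideal of $\bR$ has reduced rank 1, so $\rho_R(R)=1$. This proves (\ref{euler}). Since $\gf_0(R)=\bR$, formula (\ref{rho}) gives $\udim\,\bR=1$ and $\gf_i(R)=0$ for $i\geq 1$. By Goldie's Theorem, $\bR$ is an order in a division ring. $\Box$

\begin{theorem}\label{main}
Let $R$ be a Noetherian local ring of finite global dimension $d$. Suppose that one of the following conditions holds.
\begin{enumerate}
\item $d\leq 4$.
\item $R$ has a central regular sequence of length at least $d-4$.
\item The left or the right Krull dimension of $R$ is at most $2$.
\end{enumerate}
Then $R$ is a matrix ring over a domain. If $R/J$ is a division ring, then $R$ is a domain.
\end{theorem}

{\it Proof}. Each condition passes to the ring $R'$ of Proposition \ref{layers}.(1), and $R=R'$ if $R/J$ is a division ring. So we may assume that finitely generated projective modules are free, and we must show that $\gn=0$. If $d\leq 1$, then $\gn$ is free of rank $\rho_R(\gn)=0$. Suppose from now on that $d\geq 2$ and $\gn\neq 0$. There are three steps.

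\smallskip

(A) {\em The left annihilator $I$ of $\gn$ is not contained in $\gn$, and there is an exact sequence of finitely generated right modules}
\begin{equation}\label{syz}
0\ra \gn\ra R\ra R^s\ra M\ra 0.
\end{equation}

Write $\gn=\sum_{i=1}^tn_iR$. The map $r\mapsto (rn_i)_i$ embeds the left module $R/I$ in a finite direct sum of copies of $\gn$. Hence $\rho_R(R/I)=0$. As $\rho_R(\bR)=1$, we get $I\not\subseteq\gn$. Since $\bR$ is a domain, the right annihilator of $I$ is exactly $\gn$. If $I=\sum_{i=1}^sRa_i$, then the map $R\ra R^s$, $r\mapsto (a_ir)_i$, gives (\ref{syz}).

\smallskip

(B) {\em Conditions 1 and 2 are impossible}.

In both cases there is a central regular sequence of length $m=\max\{ 0,d-4\}$, possibly empty. Note that $0\leq d-2-m\leq 2$. Let $\ga$ be the right annihilator of $\gn$, and put $C:=R/\ga$. By Theorem \ref{rank}, there is an additive function $\lambda\geq 0$ on finitely generated right $C$-modules such that
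$$\lambda (C)>0\quad {\rm and}\quad \lambda (\Tor_i(M,C))=0\;\; {\rm for\; all}\;\; i\geq 3.$$
By (\ref{syz}), $\Tor_i(\gn ,C)\simeq \Tor_{i+2}(M,C)$ as right $C$-modules for all $i\geq 1$. So $\lambda$ vanishes on these modules. Also $\gn\otimes C=\gn/\gn\ga=\gn$.

Let $F_\bullet$ be a finite free resolution of the right module $\gn$. Computing the Euler characteristic of $F_\bullet\otimes C$ in two ways gives
$$\lambda (\gn )=\sum_i(-1)^i\lambda (\Tor_i(\gn ,C))=\lambda (C)\sum_i(-1)^i\,{\rm rank}\, F_i=0,$$
where the last equality is the right-hand version of Proposition \ref{layers}.(2).

On the other hand, write $\gn=\sum_{i=1}^uRb_i$. The map $r+\ga\mapsto (b_ir)_i$ embeds the right module $C$ in a direct sum of $u$ copies of $\gn$. Thus $\lambda (C)\leq u\lambda (\gn )=0$, a contradiction.

\smallskip

(C) {\em Condition 3 is impossible}.

By symmetry, it is enough to consider the left Krull dimension. By Theorem \ref{depth}, applied to the bimodule $R$, we have $\Hom (D,R)=\Ext^1(D,R)=0$. Choose $P\supseteq I$ maximal among the left annihilators of nonzero ideals, and put $X:=\{ r\in R\, |\, Pr=0\}$. By Lemma \ref{filt}.(1), $P$ is a prime ideal different from $J$, the left $R/P$-module $X$ is torsionfree, and $R/X$ has zero socle. Hence $\Ext^1(D,X)=0$.

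Consider $X\subseteq \widehat{X}:=Q_P\otimes X$. By Lemma \ref{generic}, $D\otimes\widehat{X}=0$ and $\Hom (D,\widehat{X})=0$. The first equality and Nakayama's Lemma show that $\widehat{X}\neq X$. The second shows that $\Hom (D,\widehat{X}/X)$ embeds in $\Ext^1(D,X)=0$. So $\widehat{X}/X$ is a nonzero torsion $R/P$-module with zero socle.

If $\Kdim (R/P)\leq 1$, then every cyclic torsion $R/P$-module is Artinian, by Proposition \ref{known}.(3). Therefore $\Kdim (R/P)\geq 2$. By (A), $P/\gn$ is a nonzero ideal of the domain $\bR$. Proposition \ref{known}.(3) now gives $\Kdim (R)\geq \Kdim (\bR )\geq 3$. $\Box$

\medskip

The vanishing of the layers $\gf_i(R)$ shows that, in every dimension, the problem is one about Artinian quotient rings.

\begin{corollary}\label{order}
Suppose that the finitely generated projective $R$-modules are free. Then the three properties below are equivalent, and they hold under each of the conditions of Theorem \ref{main}.
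\begin{enumerate}
\item $R$ is a domain.
\item $R$ is a left order in a left Artinian ring.
\item $\CC'\subseteq\CC$.
\end{enumerate}
\end{corollary}

{\it Proof}. $(1\Rightarrow 2)$ This follows from Goldie's Theorem.

$(2\Rightarrow 3)$ The inclusion $\CC'\subseteq \CC$ holds in every left order in a left Artinian ring. This is due to Small; see Theorem 2.2 of \cite{Bavula}.

$(3\Rightarrow 1)$ Since $\gf_i(R)=0$ for $i\geq 1$ and $\gn$ is nilpotent, each element of $\gn$ is annihilated by a product of elements of $\CC'$. So $\gn=0$. $\Box$

\begin{corollary}\label{graded}
Let $A=k\oplus A_1\oplus A_2\oplus\cdots$ be a left and right Noetherian connected graded algebra over a field $k$. If $A$ has global dimension at most $4$, then $A$ is a domain.
\end{corollary}

{\it Proof}. The ring $\widehat{A}=\prod_iA_i$ is local with residue field $k$. It is Noetherian, being a complete filtered ring with associated graded ring $A$. The right $A$-module $k$ has a resolution of length at most 4 by finitely generated graded free modules. Taking the product over all degrees gives a free resolution of $k$ over $\widehat{A}$. By Lemma \ref{pd}.(1), $\widehat{A}$ has global dimension at most 4. By Theorem \ref{main} it is a domain, and so is its subring $A$. $\Box$

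\section{Depth of bimodules}\label{SDEPTH}

The result of this section, Theorem \ref{depth}, takes the place of the Auslander--Buchsbaum formula. Here and in Section \ref{SRANK} we assume that finitely generated projective $R$-modules are free, as in the proof of Theorem \ref{main}. Fix resolutions $K_\bullet$ of the right module $D$ and $L_\bullet$ of the left module $D$, both of length $d$, by finitely generated free modules.

A left or right module $X$ has {\em depth at least} $t$ if $\Ext^i(D,X)=0$ for all $i<t$, the groups being computed on that side.

\begin{theorem}\label{depth}
Let $X\neq 0$ be a finite bimodule and let $t\in\{ 1,2\}$. Then these four conditions are equivalent.
\begin{enumerate}
\item The left module $X$ has depth at least $t$.
\item The right module $X$ has depth at least $t$.
\item The left module $X$ has projective dimension at most $d-t$.
\item The right module $X$ has projective dimension at most $d-t$.
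\end{enumerate}
\end{theorem}

Three lemmas precede the proof.

\begin{lemma}\label{length}
Let $X$ be a finite bimodule.
\begin{enumerate}
\item The bimodules $\Tor_i(D,X)$ and $\Tor_i(X,D)$ have finite length on both sides.
\item The left socle of $X$ is zero iff the right socle of $X$ is zero.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Resolving the left module $X$ shows that $\Tor_i(D,X)$ is a finitely generated left $D$-module. The complex $K_\bullet\otimes X$ shows that it is finitely generated on the right. Apply Proposition \ref{known}.(2). The other case is symmetric.

2. Each socle is a sub-bimodule, so Proposition \ref{known}.(2) applies to it. $\Box$

\begin{lemma}\label{generic}
Let $P\neq J$ be a prime ideal and $V$ a left $Q_P$-module. Then $\Tor_i(D,V)=0$ and $\Ext^i(D,V)=0$ for all $i\geq 0$.
\end{lemma}

{\it Proof}. Each power of $J$ has nonzero image in the prime ring $R/P$, and this image contains a regular element. So $R/P$-modules of finite length are torsion. By Lemma \ref{length}.(1) and the exactness of localization,
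$$\Tor_i(D,Q_P)\simeq \Tor_i(D,R/P)\otimes_{R/P}Q_P=0.$$
The module $V$ is a direct summand of a free $Q_P$-module, so $\Tor_i(D,V)=0$.

Symmetrically, $\Tor_i(Q_P,D)=0$ for all $i$. Thus $Q_P\otimes L_\bullet$ is an exact complex over a simple Artinian ring, and it splits. Hence the complex $\Hom (L_\bullet ,V)\simeq \Hom_{Q_P}(Q_P\otimes L_\bullet ,V)$ is exact. $\Box$

\medskip

The next lemma is a form of the familiar affiliated series of a bimodule.

\begin{lemma}\label{filt}
Let $X\neq 0$ be a finite bimodule with zero socle.
\begin{enumerate}
\item Let $P$ be maximal among the left annihilators of nonzero sub-bimodules of $X$, and put $X_1:=\{ x\in X\, |\, Px=0\}$. Then $P$ is prime, $P\neq J$, the left $R/P$-module $X_1$ is torsionfree, and $X/X_1$ has zero socle.
\item $X$ has a finite chain of sub-bimodules in which every layer embeds, as a left module, in a $Q_P$-module for some prime $P\neq J$.
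\end{enumerate}
\end{lemma}

{\it Proof}. 1. By maximality, every nonzero sub-bimodule of $X_1$ has left annihilator $P$. Hence $P$ is prime, and $P\neq J$ because $X$ has zero socle.

The torsion submodule $T$ of the left $R/P$-module $X_1$ is a sub-bimodule, finitely generated on the right. By the Ore condition, a single regular element of $R/P$ annihilates all its right generators, and so annihilates $T$. Therefore $T=0$.

Write $P=\sum_{i=1}^sRp_i$. The map $x\mapsto (p_ix)_i$ embeds the right module $X/X_1$ in $X^s$. By Lemma \ref{length}.(2), $X/X_1$ has zero socle on both sides.

2. We have $X_1\subseteq Q_P\otimes X_1$. Repeat the construction with $X/X_1$. The process stops since $X$ is Noetherian. $\Box$

\medskip

{\bf Proof of Theorem \ref{depth}}. We prove $(1\Rightarrow 4)$ and $(3\Rightarrow 1)$. Exchanging the sides then gives $(2\Rightarrow 3)$ and $(4\Rightarrow 2)$, which closes the cycle.

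$(1\Rightarrow 4)$ Let $p$ be the projective dimension of the right module $X$. The complex $X\otimes L_\bullet$ of left modules is exact in degrees above $p$. Its homology in degree $p$ is nonzero by Lemma \ref{pd}.(1), and has finite length by Lemma \ref{length}.(1). This homology is a submodule of the module $N$ defined by the exact sequence
$$0\ra X\otimes L_d\ra\cdots\ra X\otimes L_p\ra N\ra 0.$$
So $\Hom (D,N)\neq 0$. Each term $X\otimes L_i$ has depth at least $t$. If $d-p<t$, then dimension shifting embeds $\Hom (D,N)$ in $\Ext^{d-p}(D,X\otimes L_d)=0$. Hence $p\leq d-t$.

$(3\Rightarrow 1)$ Since $\Tor_d(D,X)=0$, the socle of $X$ is zero by Lemma \ref{pd}.(2). This settles the case $t=1$. Let $t=2$, so that $d\geq 2$. Write $(-)^*=\Hom (-,R)$ and consider the finitely generated left module
$$E:=K_d^*/U,\quad {\rm where}\quad U:={\rm im}(K_{d-1}^*\ra K_d^*).$$
For every left module $V$ we have $\Hom (K_i^*,V)\simeq K_i\otimes V$, and so
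\begin{equation}\label{top}
\Hom (E,V)\simeq \Tor_d(D,V).
\end{equation}
In particular $E\neq 0$, by Lemma \ref{pd}.(2). Choose a maximal submodule $E'$ of $E$. Then $S:=E/E'$ is the simple $R$-module.

\smallskip

(A) $\Ext^1(E,X)=0$.

A homomorphism $U\ra X$ gives a homomorphism $K_{d-1}^*\ra X$ that vanishes on the image of $K_{d-2}^*$. This is a cycle of degree $d-1$ in $K_\bullet\otimes X$. It is a boundary, because $\Tor_{d-1}(D,X)=0$. So the given homomorphism extends to $K_d^*$, which proves (A).

\smallskip

(B) $\Hom (E',X)=0$.

Let $V$ be a $Q_P$-module with $P\neq J$. In the exact sequence
$$\Hom (E,V)\ra \Hom (E',V)\ra \Ext^1(S,V)$$
both outer terms vanish, by (\ref{top}) and Lemma \ref{generic}. So $E'$ has no nonzero homomorphism to any layer of the chain in Lemma \ref{filt}.(2). This proves (B).

\smallskip

Finally, the sequence $\Hom (E',X)\ra \Ext^1(S,X)\ra \Ext^1(E,X)$ is exact. By (A) and (B), $\Ext^1(S,X)=0$. Since $D$ is a direct sum of copies of $S$, the left module $X$ has depth at least 2. $\Box$

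\section{A rank function for a factor ring}\label{SRANK}

It remains to construct the function $\lambda$ used in step (B) of the proof of Theorem \ref{main}. In this section additive functions take non-negative integer values. If $M$ is a right module and $W$ is a bimodule, then $\Tor_i(M,W)$ is regarded as a right module through $W$.

\begin{theorem}\label{rank}
Suppose that $R$ has a central regular sequence $x_1,\ldots ,x_m$ with $0\leq m\leq d-2$. Let $B$ be a nonzero ideal and let $C$ be the factor ring of $R$ by the right annihilator of $B$. Then there is an additive function $\lambda$ on finitely generated right $C$-modules such that
\begin{enumerate}
\item $\lambda (C)>0$, and
\item $\lambda (\Tor_i(M,C))=0$ for all finitely generated right $R$-modules $M$ and all $i>d-2-m$.
\end{enumerate}
\end{theorem}

We prove a more general statement that is suited to induction. For $0\leq j\leq m$, put $R_j:=R/(x_1,\ldots ,x_j)$ and let $Y_j$ be the set of left module homomorphisms $B\ra R_j$. It is a bimodule under
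$$(ryr')(b):=y(br)r'\qquad (r,r'\in R,\; y\in Y_j,\; b\in B).$$
A central element of $R$ acts in the same way on both sides of $Y_j$. A finite presentation of the left module $B$ gives an exact sequence of right modules
\begin{equation}\label{Y}
0\ra Y_j\ra R_j^v\ra R_j^u.
\end{equation}
So $Y_j$ is Noetherian on the right. No finiteness on the left is claimed. For $j<m$, there is an exact sequence of bimodules
\begin{equation}\label{Yx}
0\ra Y_j\stackrel{x_{j+1}}{\longrightarrow}Y_j\ra Y_{j+1}.
\end{equation}

Let $W\neq 0$ be a finite bimodule. Write $\ga (W)$ for its right annihilator, and $\CS (W)$ for the category of finitely generated right modules annihilated by a power of $\ga (W)$. This category is closed under submodules, factors and extensions. It contains $\Tor_i(M,W)$ for every finitely generated right module $M$. It also contains the modules of finite length, since $J$ is the only maximal ideal. If $w_1,\ldots ,w_n$ generate $W$ on the left, then $r\mapsto (w_ir)_i$ induces an embedding of right modules
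\begin{equation}\label{faith}
R/\ga (W)\subseteq W^n.
\end{equation}

\begin{proposition}\label{ind}
Let $0\leq j\leq m$ and let $W\neq 0$ be a finite sub-bimodule of $Y_j$. Then there is an additive function $\lambda$ on $\CS (W)$ such that $\lambda (W)>0$ and
$$\lambda (\Tor_i(M,W))=0$$
for all finitely generated right modules $M$ and all $i>d-2-m+j$.
\end{proposition}

{\it Proof}. The proof is by descending induction on $j$. Put $\ga :=\ga (W)$.

\smallskip

{\em Case 1:} $j=m$. (Only this case is needed for $d\leq 4$.)

Let $\gs/\ga$ be the prime radical of $R/\ga$. For $T\in\CS (W)$, put $\lambda (T):=\rho_{R/\ga^k}(T)$, where $k\geq 1$ and $T\ga^k=0$. This number is computed from the layers $T\gs^i/T\gs^{i+1}$, so it does not depend on $k$. The function $\lambda$ is additive by Proposition \ref{known}.(1), and $\lambda (W)>0$ by (\ref{faith}).

The finite bimodule $R_m$ has projective dimension at most $m\leq d-2$, by the Koszul resolution. By Theorem \ref{depth}, the right module $R_m$ has depth at least 2. By (\ref{Y}), so has the right module $Y_m$.

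\smallskip

(A) {\em The function $\lambda$ vanishes on modules of finite length}.

Every prime ideal lies in $J$. If $J$ were minimal over $\ga$, it would be the only prime over $\ga$, and $\ga$ would contain a power of $J$. This is impossible, since $W\subseteq Y_m$ is nonzero and has zero right socle. Hence the ideal $J/\gs$ lies in no minimal prime of $R/\gs$, and so it contains a regular element. The simple right module is therefore torsion over $R/\gs$, which proves (A).

\smallskip

Let $\widetilde{W}/W$ be the largest right submodule of finite length in $Y_m/W$. Left multiplications are endomorphisms of the right module $Y_m/W$, so $\widetilde{W}$ is a sub-bimodule of $Y_m$.

\smallskip

(B) {\em $\widetilde{W}$ is a finite bimodule whose left projective dimension is at most $d-2$}.

Choose $k$ with $\widetilde{W}J^k\subseteq W$, and write $J^k=\sum_{i=1}^sa_iR$. The map
$$\widetilde{W}\ra W^s,\qquad y\mapsto (ya_i)_i,$$
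is a homomorphism of left modules. It is injective because $Y_m$ has zero right socle. So $\widetilde{W}$ is finitely generated on the left as well as on the right.

The right module $Y_m$ has depth at least 2, and $Y_m/\widetilde{W}$ has zero right socle. Hence the right module $\widetilde{W}$ has depth at least 2. Now (B) follows from the implication $(2\Rightarrow 3)$ of Theorem \ref{depth}.

\smallskip

Let $i>d-2$. By (B), $\Tor_i(M,\widetilde{W})=0$, so $\Tor_i(M,W)$ is a factor of $\Tor_{i+1}(M,\widetilde{W}/W)$. Resolving $M$ shows that the latter has finite length on the right. By (A), $\lambda (\Tor_i(M,W))=0$.

\smallskip

{\em Case 2:} $j<m$. Put $x:=x_{j+1}$ and
$$W':=\{ y\in Y_j\, |\, yx^k\in W\;\; {\rm for\; some}\;\; k\}.$$
Since $Y_j$ is right Noetherian, $W'x^k\subseteq W$ for a single $k$. By (\ref{Yx}), $W'\simeq W'x^k$ as bimodules. So $W'$ is a finite bimodule and $\ga (W')=\ga$.

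The finite bimodule $V:=W'/W'x$ is nonzero by Nakayama's Lemma. Since $W'\cap Y_jx=W'x$, it embeds in $Y_{j+1}$ by (\ref{Yx}). Let $\mu$ be the additive function on $\CS (V)$ given by the induction hypothesis.

\smallskip

(C) {\em If $T\in\CS (W)$ is annihilated by a power of $x$, then $T\in\CS (V)$}.

Put $\gb:=\ga (V)$, so that $W'\gb^s\subseteq W'x^s$ for all $s$. By (\ref{faith}), the right module $G:=R/\ga$ embeds in $H:=(W')^n$ for some $n$. Choose $s\geq 1$ such that $x^{s-1}$ annihilates every element of $H/G$ that is annihilated by some power of $x$. Then $G\cap Hx^s\subseteq Gx$, and hence $G\gb^s\subseteq Gx$. This means that $\gb^s\subseteq\ga+xR$, which proves (C).

\smallskip

For $T\in\CS (W)$, write $T[x]:=\{ t\in T\, |\, tx=0\}$. By (C), we may define
$$\lambda (T):=\mu (T/Tx)-\mu (T[x]).$$
The snake lemma shows that $\lambda$ is additive on short exact sequences. If a power of $x$ annihilates $T$, then $\lambda (T)=0$, by (C) and the exact sequence
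$$0\ra T[x]\ra T\stackrel{x}{\ra}T\ra T/Tx\ra 0.$$
If $x$ acts injectively on $T$, then $\lambda (T)=\mu (T/Tx)\geq 0$. Every $T$ is an extension of modules of these two kinds, so $\lambda\geq 0$. Moreover,
$$\lambda (W)=\lambda (W')=\mu (V)>0.$$

(D) {\em $\lambda (\Tor_i(M,W))=0$ for $i>d-2-m+j$}.

Replace $W$ by $W'$, and replace $M$ by its factor modulo the elements annihilated by powers of $x$. The induced maps on $\Tor_i$ have kernels and cokernels annihilated by powers of $x$, because $x$ acts in the same way through either argument. So the value of $\lambda$ does not change. We may thus assume that $x$ acts injectively on $M$, and consider $T:=\Tor_i(M,W')$.

The sequence $0\ra W'\stackrel{x}{\ra}W'\ra V\ra 0$ embeds $T/Tx$ in $\Tor_i(M,V)$. Since $x$ annihilates $V$, the sequence $0\ra M\stackrel{x}{\ra}M\ra M/Mx\ra 0$ shows that $\Tor_i(M,V)$ is a factor of $\Tor_{i+1}(M/Mx,V)$. As $i+1>d-2-m+(j+1)$, we obtain
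$$0\leq \lambda (T)\leq \mu (T/Tx)\leq \mu (\Tor_{i+1}(M/Mx,V))=0.\qquad \Box$$

\medskip

{\bf Proof of Theorem \ref{rank}}. The map $R\ra Y_0$, $r\mapsto (b\mapsto br)$, is a homomorphism of bimodules whose kernel is the right annihilator of $B$. So $C$ is a nonzero finite sub-bimodule of $Y_0$. Apply Proposition \ref{ind} with $j=0$ and $W=C$. $\Box$

\small{
}

\end{document}
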